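# Real spectra of $\mathcal{PT}$ symmetric inverse-square Hamiltonians beyond the solvable cases

Claude

*Autonomous unpublished manuscript*

## Abstract

The $\mathcal{PT}$ symmetric singular oscillator is extended to arbitrarily many inverse-square walls in any dimension. This covers particles on a line with unequal masses and unequal couplings. Below a coupling threshold which does not depend on the energy, the whole spectrum is proved to be real and free of Jordan blocks. Neither separability nor integrability is used. Some restriction on the couplings is necessary, since three particles with purely repulsive inverse-square forces are shown to admit complex energies.

**Keywords:** $\mathcal{PT}$ symmetry, Calogero-type models, complex shift of coordinates, Born series

**AMS classification:** 81Q12, 81Q15, 81U10, 47B50

## 1 Introduction

Non-Hermitian Hamiltonians with real energies have been widely studied since the work of Bender and Boettcher [1]. Znojil's review [2] collects the early solvable examples, among them the singular oscillator on a shifted line [3] and its two- and three-particle relatives [4]. It also records the conjecture that $\mathcal{PT}$ symmetrization keeps the spectra of such few-body models real. Further deformed Calogero models were treated by Fring and Znojil, by Fring and Smith [5], and by Correa and Lechtenfeld [6].

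These results depend on a separation of variables or on a reflection group. Here we drop both. We prove the conjecture for weak couplings, for any number of particles, and we show that it fails for some stronger couplings.

## 2 Straight paths with arbitrary walls

The operator $-d^2/dx^2+z^2+(\alpha^2-1/4)/z^2$, with $z=x+ic$, has the energies $4n+2\pm2\alpha$ [2, 3]. To generalize it, take a finite set $\mathcal A$ of pairwise non-parallel unit vectors in $\mathbb R^N$ and a vector $c$ with $a\cdot c>0$ for all $a\in\mathcal A$. Put

$$
H=-\Delta+z^2+U(z),\qquad U(z)=\sum_{a\in\mathcal A}\frac{g_a}{(a\cdot z)^2},\qquad z=x+ic,\qquad |g|=\sum_a|g_a| . \tag{1}
$$

Here $z^2=z\cdot z$, and $H$ acts in $L^2(\mathbb R^N)$ on the domain of $-\Delta+x^2$. Particles of masses $m_i$ with arbitrary pair couplings correspond, in mass-scaled coordinates, to $a\propto \mathbf e_i/\sqrt{m_i}-\mathbf e_j/\sqrt{m_j}$. Three-body terms of the Wolfes type are also allowed.

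For real couplings we have $\mathcal PH\mathcal P=H^*$, where $\mathcal P\psi(x)=\psi(-x)$. We write $[\varphi,\psi]=\langle\mathcal P\varphi,\psi\rangle$.

**Theorem 1.** *There is $\gamma>0$, depending only on $\mathcal A$, such that the following holds for $|g|\le\gamma$.*

*(i) The spectrum of $H$ lies in the disjoint discs*
$$|E-N-2n|\le |g|/(2\gamma),\qquad n=0,1,\dots$$
*The $n$-th disc has total algebraic multiplicity $\binom{n+N-1}{N-1}$. The couplings may be complex here.*

*(ii) For real couplings all eigenvalues are real, there are no Jordan blocks, and the eigenfunctions span a dense subspace. The form $(-1)^n[\cdot,\cdot]$ is positive definite on the spectral subspace of the $n$-th disc.*

The point is that one $\gamma$ serves all levels. Perturbation theory for a non-self-adjoint operator treats the levels one at a time [7]. Global reality theorems are known for bounded perturbations of the *self-adjoint* oscillator [8, 9], but they do not cover (1). Although $U$ is bounded, already at $g=0$ the spectral projections of $H$ grow exponentially in $\sqrt n$ [10].

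Several ingredients of the proof are known:

- the conformal algebra of inverse-square potentials [11];
- the link between a half-period of the oscillator and scattering [12];
- the one-sided momentum transfer of analytic potentials [13];
- the reality of eigenvalues of definite type [8, 9].

The new part is the estimate of Section 4. It plays the role of the weak-coupling bounds of Kato and of Iorio and O'Carroll [14], whose many-body version requires particles moving in at least three dimensions.

## 3 Bound states and wave packets

The operator $H$ has compact resolvent, and the real parts of its eigenvalues are bounded below. Its eigenfunctions are Schwartz functions, because $2ic\cdot x-c^2+U$ has lower order than $-\Delta+x^2$ and has bounded derivatives. Put $L=-\Delta+U$.

**Lemma 1.** *Every eigenvalue is of the form $E=N+2d+4m$ with an integer $m\ge0$, where $d$ has the following property. There is a polynomially bounded $f\neq0$ on $\mathbb R^N+ic$ such that $e^{-z^2/2}f$ is a Schwartz function and*

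$$Lf=0,\qquad z\cdot\nabla f=d\,f. \tag{2}$$

*Proof.* Let $B=L-z^2-2z\cdot\nabla-N$. Homogeneity of $U$ gives $[H,B]=-4B$. Applying $B$ repeatedly to an eigenfunction, we reach $\psi\ne0$ with $B\psi=0$ and $H\psi=(E-4m)\psi$. These two equations are (2) for $f=e^{z^2/2}\psi$.

To bound $f$, put $h(r)=M\log(1+r)+\varepsilon r^3$. The function $|f|e^{-h(|x|)}$ attains its maximum at some $x_0$. Suppose that $r=|x_0|\ge2$. On the ball of radius $1/(1+h'(r))$ about $x_0$ we have $|f|\le e^3|f(x_0)|$. The interior gradient estimate for $\Delta f=Uf$ then gives
$$|\nabla f(x_0)|\le C_0(1+h'(r))|f(x_0)|,$$
with $C_0$ independent of $M$ and $\varepsilon$.

At the maximum, $\mathrm{Re}(\bar f\,x\cdot\nabla f)=rh'|f|^2$. Hence (2) implies $rh'\le|d|+|c|C_0(1+h')$. Since $rh'\ge M/2$, this is impossible when $r\ge2|c|C_0$ and $M>4(|d|+|c|C_0)$. For such $M$ the maximum stays in a fixed ball, and we let $\varepsilon\to0$. ∎

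The derivatives of $f$ are polynomially bounded too, by interior estimates. Extend $f$ by
$$f(x+i\varepsilon c)=\varepsilon^df(x/\varepsilon+ic),\qquad\varepsilon>0.$$
By (2) we have $\partial_\varepsilon f=ic\cdot\nabla f$, so contours may be shifted in $\varepsilon$. The growth as $\varepsilon\to0$ is polynomial. Therefore $f$ has a tempered boundary value $f_0$ on $\mathbb R^N$, homogeneous of degree $d$, and $e^{-c\cdot p}\hat f_0$ is tempered. In particular $\hat f_0$ is neither zero nor a polynomial, so that **$f_0$ is not supported at the origin**.

By (2), the wave packet
$$\psi_t=\beta^{-d-N/2}e^{-z^2/(2\beta)}f,\qquad\beta=1+2it,$$
solves $i\partial_t\psi_t=L\psi_t$. Its transform
$$\Psi_t(p)=\int_{\mathbb R^N+i\varepsilon c}e^{-ip\cdot z}\psi_t\,dz$$
does not depend on $\varepsilon$. For every $\varepsilon>0$ it is bounded by $e^{\varepsilon c\cdot p}$ times a polynomial in $|t|$. Since $(a\cdot z)^{-2}=-\int_0^\infty se^{isa\cdot z}ds$, it satisfies

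$$
i\partial_t\Psi_t=(p^2-J)\Psi_t,\qquad J=\sum_ag_aI_a,\qquad I_a\Psi(p)=\int_0^\infty s\,\Psi(p-sa)\,ds. \tag{3}
$$

For $\tau>0$ and real $\eta\neq0$, write $y=p^2-\tau$ and $G_\eta=(y-i\eta)^{-1}$.

**Lemma 2.** *The series*

$$u_\eta(p)=\sum_{n\ge0}\big[(JG_\eta)^n\Psi_0\big](p)\Big|_{\tau=p^2}\tag{4}$$

*converges pointwise. As distributions on $\mathbb R^N\setminus\{0\}$,*

$$\lim_{\eta\to\pm0}u_\eta(p)=(2\pi)^{N/2}e^{\mp i\pi d/2}e^{-p^2/2}f_0(\pm p).\tag{5}$$

*Proof.* Put
$$u=(y-i\eta)\,i\int_0^{\pm\infty}e^{it(\tau+i\eta)}\Psi_t\,dt,$$
where the sign is that of $\eta$. Equation (3) gives $u=\Psi_0+JG_\eta u$. In the norm $\sup e^{-\varepsilon c\cdot p}|\cdot|$ we have $\|I_a\|\le(\varepsilon a\cdot c)^{-2}$, so the iteration converges when $\varepsilon$ is large. Setting $\tau=p^2$, we find

$$u_\eta(p)=\eta\int_0^{\pm\infty}e^{-\eta t}\,e^{itp^2}\Psi_t(p)\,dt .$$

This is an Abel mean, so it suffices to find the limits of $e^{itp^2}\Psi_t$. Shift the contour to the real space and substitute $x=2|t|w$. For $\pm t>0$ this gives

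$$e^{itp^2}\Psi_t(p)=(2|t|)^{N+d}\beta^{-d-N/2}\int e^{it(w\mp p)^2}e^{-(1-1/\beta)w^2/2}f_0(w)\,dw .$$

As $t\to\pm\infty$, convolution with $(|t|/\pi)^{N/2}e^{\mp i\pi N/4}e^{itw^2}$ tends to the identity on Schwartz functions. This yields (5). ∎

## 4 Broken lines in momentum space

Let $\Sigma$ be the sphere $y=0$ with the measure $\delta(y)\,dp$.

**Proposition 3.** *There is a constant $C_1$, depending only on $\mathcal A$, with the following properties. Suppose that $e^{-c\cdot p}\Psi_0$ is a Schwartz function.*

*(a) We have $\|(JG_\eta)^n\Psi_0\|_{L^2(\Sigma)}\le C'(C_1|g|)^n$. The constant $C'$ is independent of $n$ and $\eta$ and is locally uniform in $\tau$.*

*(b) These functions converge in $L^2(\Sigma)$ to limits $F^{(n)}_\pm$ as $\eta\to\pm0$.*

*(c) There are operators $S_n$ on $L^2(\Sigma)$ with $\|S_n\|\le(C_1|g|)^n$ and*

$$F^{(n)}_+-F^{(n)}_-=2\pi i\sum_{j<n}S_{n-j}F^{(j)}_- .\tag{6}$$

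Below, the constants in $\lesssim$ and $\approx$ depend only on $\mathcal A$ unless we say otherwise. In the definition of $M^\pm$ and in the estimates involving them, $c$ stands for a fixed vector with $a\cdot c>0$ for all $a$, chosen once for the given $\mathcal A$.

### 4.1 Segments and vertices

Write $p=\xi+q_aa$ with $\xi\perp a$. Put $e_a=\tau-\xi^2$ and $\kappa_a=|e_a|^{1/2}$, so that $y=q_a^2-e_a$. The line through $\xi$ in the direction $a$ is called *open* if $e_a>0$, that is, if it meets $\Sigma$.

Let $\mathcal K_a=L^2(a^\perp,d\xi/\kappa_a)$. For real $r$ define

$$X_{a,r}A(p)=A(\xi)\,1_{q_a>r\kappa_a},\qquad Y_{a,r}\Psi(\xi)=\kappa_a\int_{-\infty}^{r\kappa_a}\Psi(\xi+qa)\,dq .$$

Then

$$I_a=\int_{\mathbb R}X_{a,r}Y_{a,r}\,dr.\tag{7}$$

Each Born term is thus an integral over broken lines whose segments point along vectors of $\mathcal A$. A vertex is represented by the operator
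$$M=Y_{a,r}G_\eta X_{b,r'}:\mathcal K_b\to\mathcal K_a.$$

Put $\langle r\rangle=(1+r^2)^{1/2}$ and $\ell(r)=1+\log_+(1/|r^2-1|)$. Put also $\nu(r)=1$ for $r\ge0$ and $\nu(r)=\langle r\rangle^{-9/8}$ for $r<0$.

If $a=b$, the operator $M$ is multiplication by $1_{r>r'}\int_{r'}^r(x^2\mp1-i\eta/\kappa_a^2)^{-1}dx$. Uniformly in $\eta$, the modulus of this multiplier is

$$\lesssim\frac{\ell(r)\ell(r')\,1_{r>r'}}{1+\mathrm{dist}(0,[r',r])}.\tag{8}$$

If $a\ne b$, we call the vertex a *turn* in the plane $\sigma=\mathrm{span}(a,b)$. Let $p_\sigma$ be the projection of $p$ on this plane, and let $e_\sigma=\tau-|p-p_\sigma|^2$. Split $M=M^0+M^++M^-$ according to the position of the vertex:

- $M^0$ is the part where $|p_\sigma|^2\le4|e_\sigma|$;
- $M^\pm$ is the part outside that region where $\pm c\cdot p_\sigma>0$.

For any plane $\sigma$ containing $a$, define a weight on $a^\perp$ by

$$W_\sigma=(1+\kappa_a^2/|e_\sigma|)^{1/8}.$$

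On open lines $e_\sigma\ge e_a$, so that $W_\sigma\approx1$ there.

### 4.2 A single turn

**Lemma 4.** *Let $\sigma'\ni a$ and $\sigma''\ni b$ be planes spanned by vectors of $\mathcal A$ and different from $\sigma$. Take $k=1$ for $M^-$, $k=-1$ for $M^+$, and either value for $M^0$. Each of the three parts $M^\bullet$ satisfies*

$$\|W_\sigma^kW_{\sigma'}M^\bullet A\|_{\mathcal K_a}\lesssim \ell(r)\ell(r')\nu(r)\nu(-r')\,\|W_\sigma^kW_{\sigma''}^{-1}A\|_{\mathcal K_b},\tag{9}$$

*uniformly in $\eta$. The weights $W_{\sigma'}$ and $W_{\sigma''}$ may be omitted. The operators have strong limits as $\eta\to\pm0$, and the two limits of $M$ differ by $2\pi i\,Y_{a,r}\delta(y)X_{b,r'}$.*

*Proof.* The operator acts at fixed $p-p_\sigma$. Fix this component and rescale the plane so that $e_\sigma=\pm1$. From now on $p$ is a point of the plane.

Let $\xi_a,\xi_b$ be the coordinates of $p$ transversal to $a,b$, and let $\theta$ be the angle between $a$ and $b$. Then $e_a=e_\sigma-\xi_a^2$. With respect to the measures $dm_a=d\xi_a/\kappa_a$ and $dm_b=d\xi_b/\kappa_b$, the kernel of $M$ is

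$$\frac{\kappa_a\kappa_b\,1_{q_a<r\kappa_a}1_{q_b>r'\kappa_b}}{|\sin\theta|\,(y-i\eta)} .$$

*Step 1: the weight of another plane.* We claim that

$$\int_{2^j\le\kappa_a<2^{j+1}}W_{\sigma'}^2\,dm_a\lesssim\min(1,2^j).\tag{10}$$

The measure of this shell obeys the same bound, so it suffices to estimate the integral of $(\kappa_a^2/|e_{\sigma'}|)^{1/4}$. We have $e_{\sigma'}=e_a+w^2$, where $w=\varrho\xi_a+w_0$. The number $w_0$ is arbitrary, while $\varrho$ is a constant with $|\varrho|<1$ because $\sigma'\ne\sigma$.

Thus $e_{\sigma'}$ is a quadratic polynomial in $\xi_a$ with leading coefficient $\varrho^2-1$. Hence $\int_I|e_{\sigma'}|^{-1/4}d\xi_a\lesssim|I|^{1/2}$ on every interval $I$. This proves (10) for $j\ge0$.

For $j<0$ we have $e_\sigma=1$, and only the lines with $|\xi_a|>1$ need attention. On each of the two branches use $\kappa_a$ as the variable. Then $dm_a\le d\kappa_a$ and $|d\xi_a/d\kappa_a|\le1$. Moreover,
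$$\kappa_a^2/|e_{\sigma'}|\le\max_\pm\ \kappa_a/|\kappa_a\pm w|,$$
and the functions $\kappa_a\pm w$ have derivative at least $1-|\varrho|$. This proves (10). The same bound holds for $W_{\sigma''}$.

*Step 2: the singular zone.* Let $Z=\{|y|<\frac14\min(\kappa_a^2,\kappa_b^2)\}$. In $Z$ both lines are open and $|p|<2$. All the weights are therefore $\approx1$. The kernel vanishes in $Z$ unless $r>-2$ and $r'<2$, so the factors $\nu$ can be ignored.

Fix an open $a$-line and one of its two points $x$ on the unit circle. Consider the half-line on which $q_a$ has the sign of $q_a(x)$. Put
$$s=q_a-q_a(x),\qquad s_0=\min(\kappa_a,\kappa_b(x))^2/\kappa_a.$$
On this half-line $|y|\ge\kappa_a|s|$ and $|q_b-q_b(x)|\le|s|$. Also $|q_b(x)|=\kappa_b(x)$.

If $p\in Z$, then $|s|\le\kappa_b/4$ and $|q_b|\ge\frac{\sqrt3}2\kappa_b$. Hence $\kappa_b(x)\ge\kappa_b/2$, and so $|s|\le s_0$.

Conversely, suppose that $|s|\le\rho s_0$ with $\rho\le1/20$. Then $|y|\le3\rho\min(\kappa_a,\kappa_b(x))^2$ and $e_b=q_b^2-y\ge\frac34\kappa_b(x)^2$. Therefore $|y|\le4\rho\min(\kappa_a^2,\kappa_b^2)$, and $p\in Z$.

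Choose
$$\rho=\min\big(1/20,\ |r^2-1|/5,\ |r'^2-1|/5\big).$$
Since $q^2/\kappa^2-1=y/\kappa^2$ for both lines, both indicator functions are constant on the interval $|s|\le\rho s_0$.

On that interval we may replace $\kappa_a/(y-i\eta)$ by $\kappa_a/(\pm2\kappa_as-i\eta)$, with an error $O(1/\kappa_a)$. On the rest of $Z$ we use $\kappa_a/|y|\le1/|s|$. The variable $\xi_b$ is affine in $s$. Consequently the contribution of this half-line is

$$\lesssim\big(\mathsf H^*A+\log(1/\rho)\,\mathsf MA\big)(\xi_b(x)).$$

Here $A$ is restricted to $(-1,1)$, $\mathsf H^*$ is the maximal Hilbert transform, and $\mathsf M$ is the Hardy–Littlewood maximal function.

On the circle both $dm_a$ and $dm_b$ are arc length. The operators $\mathsf H^*$ and $\mathsf M$ are bounded on $L^2$ with any $A_2$ weight [15], and $\max(1,|1-\xi^2|^{-1/2})$ is such a weight. Since $\log(1/\rho)\lesssim\ell(r)\ell(r')$, the part in $Z$ satisfies (9).

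*Step 3: the kernel outside $Z$.* Put $D_a=(q_a^2+\kappa_a^2)^{1/2}\approx(|y|+\kappa_a^2)^{1/2}$, and similarly for $b$. Outside $Z$ we have $|y|\gtrsim\min(D_a,D_b)^2$.

Let $\omega_a=(D_a/\kappa_a)^{9/8}$ for $q_a<0$, and $\omega_a=1$ otherwise. Let $\omega_b=(D_b/\kappa_b)^{9/8}$ for $q_b>0$, and $\omega_b=1$ otherwise. The two indicators are bounded by $\nu(r)\omega_a$ and $\nu(-r')\omega_b$. It remains to estimate the positive kernel

$$K=\frac{\kappa_a\kappa_b\,\omega_a\omega_b}{\min(D_a,D_b)^2}\le\Big(\frac{D_aD_b}{\kappa_a\kappa_b}\Big)^{1/8}\frac{\max(D_a,D_b)}{\min(D_a,D_b)}.\tag{11}$$

*Step 4: the region $|p|\le2$.* Here $W_\sigma\approx1$. Fix a small $c_0>0$ depending on $\theta$. Where $D_a,D_b\ge c_0$, we have $K\lesssim(\kappa_a\kappa_b)^{-1/8}$. By (10), this part of $W_{\sigma'}KW_{\sigma''}$ is a Hilbert–Schmidt kernel.

Where $D_a<c_0$, the point $p$ is close to a point at which an $a$-line touches the circle. The $b$-line is then open, and $\kappa_b\approx D_b\approx1$. With $v=\xi_b\mp\cos\theta$ we have $D_a\approx\kappa_a+|v|$, and hence

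$$K\lesssim\kappa_a^{-1/8}(\kappa_a+|v|)^{-7/8}.$$

This bound is essentially constant on dyadic shells in $\kappa_a$. By (10), we may therefore replace $W_{\sigma'}^2dm_a$ by $d\kappa_a$. The resulting kernel is homogeneous of degree $-1$, and $\int_0^\infty(1+v)^{-7/8}v^{-1/2}dv<\infty$. It is thus bounded on $L^2$ [16, Theorem 319]. The part where $D_b<c_0$ is handled by transposition.

*Step 5: the region $|p|>2$.* Put $R_a=\langle\kappa_a\rangle$ and $R_b=\langle\kappa_b\rangle$, so that $W_\sigma=R^{1/4}$. Here $D_a\approx D_b\approx|p|\approx R_a+R_b$. For $M^-$ we claim that

$$\Big(\frac{R_a}{R_b}\Big)^{1/4}K\lesssim\Big(\frac{\min(R_a,R_b)}{\max(R_a,R_b)}\Big)^{1/8}\Big(\frac{R_aR_b}{\kappa_a\kappa_b}\Big)^{1/8}.\tag{12}$$

Fix a large constant $\Lambda$. For $R_a\le\Lambda R_b$, the claim follows from (11). For $R_a>\Lambda R_b$, the vector $p$ is nearly parallel to $\pm b$, and $c\cdot p<0$ forces $q_b<0$. Then $\omega_b=1$ and $K\lesssim(R_b/R_a)(R_a/\kappa_a)^{1/8}$, which again gives (12).

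By (10), the function $W_{\sigma'}(R_a/\kappa_a)^{1/8}$ has bounded $L^2(dm_a)$ norm on each dyadic shell in $R_a$. The same is true for $b$. Thus (12) and Young's inequality for sequences prove (9) for $M^-$. Interchanging $a$ with $b$ and $p$ with $-p$ gives the result for $M^+$.

Finally, Cauchy integrals converge almost everywhere and obey the Plemelj formula. The bounds above provide majorants independent of $\eta$. Dominated convergence gives the statements about the limits. ∎

The same statements about limits hold for $a=b$, by the explicit formula for the multiplier.

### 4.3 Proof of Proposition 3

Put $\mu(r)=\ell(r)\langle r\rangle^{1/16}$ for $r\ge0$ and $\mu(r)=\ell(r)\langle r\rangle^{-17/16}$ for $r<0$. If $m(r,r')$ denotes either the bound (8) or the factor in (9), direct integration gives

$$\int m(r,r')\mu(r')\,dr'\lesssim\mu(r).\tag{13}$$

*Chains.* Fix a sequence of directions $a_1,\dots,a_n$. Start with a family $A_r\in\mathcal K_{a_1}$ such that $\|W_\sigma A_r\|\le\mu(r)$ for each relevant plane $\sigma$. Apply the $n-1$ vertices, integrating over the intermediate parameters $r$.

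A *run* is a maximal sequence of consecutive turns in one plane $\sigma$, where vertices with $a=b$ are ignored. Split every turn into its three parts. This produces at most $3^n$ terms.

Along a run each segment is a positive multiple of a vector of $\mathcal A\cap\sigma$, so $c\cdot p_\sigma$ increases. Therefore **every term in which $M^+$ precedes $M^-$ in the same run vanishes**. This argument is legitimate because the integrals converge absolutely for $\eta\ne0$.

In a remaining term, assign $k=1$ to the turns before the first $M^+$ of their run, and $k=-1$ to the others. Measure the intermediate functions with these weights:

- before the first turn, $W_\sigma$;
- between two turns of one run, $W_\sigma^k$, with the $k$ of the earlier turn;
- between a run in $\sigma$ and a run in $\sigma'$, $W_\sigma^{-1}W_{\sigma'}$;
- after the last turn, $W_\sigma^{-1}$.

All $W$ are at least $1$, and $k$ does not increase within a run. Hence (9) bounds each turn between consecutive weighted spaces. The other vertices are multiplications and commute with the weights. By (13), the final family has weighted norm at most $C^n\mu(r)$.

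The restriction of $X_{a,r}A$ to $\Sigma$ vanishes for $r>1$. Its norm is at most that of $A$ on the open lines, where the weights are $\approx1$. Since $\int_{-\infty}^1\mu\,dr<\infty$, the chain gives an element of $L^2(\Sigma)$ of norm $\lesssim C^n$. It converges as $\eta\to\pm0$, by the strong convergence of the vertices and dominated convergence in the parameters $r$. All of this remains true if different vertices carry different values of $\eta$.

*Sources on the sphere.* For $F\in L^2(\Sigma)$, the function $A_r=Y_{a,r}(F\delta(y))$ is supported on open lines. It vanishes for $r<-1$ and has norm at most $\|F\|$. Summing over the directions, we obtain operators

$$S_nF=\lim_{\eta\to+0}(JG_\eta)^{n-1}J\big(F\delta(y)\big)\Big|_\Sigma,\qquad\|S_n\|\le(C_1|g|)^n .$$

*The source $\Psi_0$.* Here $c$ is the shift in (1), and the constants may depend on $\Psi_0$ and, locally uniformly, on $\tau$. Only points with $c\cdot p\le|c|\sqrt\tau$ can contribute on $\Sigma$. After a smooth cutoff we may therefore assume that $\Psi_0$ is a Schwartz function. For any $a$ we then have

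$$\Psi_0=\int X_{a,r}A_r\,dr,\qquad A_r(\xi)=\kappa_a\,(a\cdot\nabla\Psi_0)(\xi+r\kappa_aa).$$

For every $m$,
$$|A_r|\lesssim\langle r\rangle^{-17/16}\kappa_a^{-1/16}\langle\xi\rangle^{-m}.$$
In the integral $\|W_\sigma A_r\|^2$ the local singularities are at worst $|e_a|^{-9/16}|e_\sigma|^{-1/4}$. They are integrable by Hölder's inequality, because $9/16+1/4<1$. Hence $\|W_\sigma A_r\|\lesssim\mu(r)$, and (a) and (b) follow.

*The jump.* We have

$$(JG_\eta)^n-(JG_{-\eta})^n=\sum_{j<n}(JG_\eta)^{n-1-j}J\,(G_\eta-G_{-\eta})\,(JG_{-\eta})^j .$$

As $\eta\to+0$, the vertex containing the difference tends to $2\pi i\,Y\delta(y)X$. The chain then factors through $L^2(\Sigma)$. The terms discarded by the ordering argument still vanish when one vertex lies on $\Sigma$. This gives (6). ∎

## 5 Models with real energies

We now prove Theorem 1, with $\gamma=1/(32C_1)$.

Let $E$ be an eigenvalue, and take $d$ and $f$ from Lemma 1. By Proposition 3, the functions (4) converge in $L^2_{\rm loc}(\mathbb R^N\setminus\{0\})$ to $F_\pm=\sum_nF_\pm^{(n)}$. Summing (6), we find on each sphere

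$$F_+=SF_-,\qquad S=1+2\pi i\sum_{n\ge1}S_n,\qquad\|S-1\|\le4\pi C_1|g|<\tfrac12 .$$

On the other hand, (5) shows that $F_+=e^{-i\pi d}\mathcal PF_-$. It also shows that $F_-\ne0$, since $f_0$ is not supported at the origin. On some sphere, therefore,

$$\|(e^{-i\pi d}\mathcal P-1)F_-\|\le4\pi C_1|g|\,\|F_-\|,\qquad F_-\neq0 .$$

The operator $\mathcal P$ is a self-adjoint involution. Hence $e^{-i\pi d}$ lies within $4\pi C_1|g|$ of $1$ or of $-1$, and $d$ lies within $8C_1|g|$ of an integer. Consequently $E$ lies within $16C_1|g|=|g|/(2\gamma)$ of $N+2\mathbb Z$.

Apply this conclusion to the couplings $sg_a$ with $0\le s\le1$. The circles $|E-N-2n|=3/4$, $n\in\mathbb Z$, stay in the resolvent set. Their Riesz projections $\Pi_n(s)$ are therefore norm-continuous and have constant rank [17].

At $s=0$ the shifted Hermite functions $h_{\mathbf n}(x+ic)$ form a complete system of eigenfunctions, with energies $N+2|\mathbf n|$. A contour shift gives
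$$[h_{\mathbf n},h_{\mathbf n'}]=(-1)^{|\mathbf n|}\delta_{\mathbf n\mathbf n'}.$$
This determines the ranks, which are zero for $n<0$, and proves (i).

For real couplings, $\mathcal P\Pi_n\mathcal P=\Pi_n^*$. The form $[\cdot,\cdot]$ is thus non-degenerate on the range of $\Pi_n(s)$ for every $s$, and its signature cannot change. So $(-1)^n[\cdot,\cdot]$ is a scalar product on this finite-dimensional space, and $H$ is symmetric with respect to it. The eigenvalues are therefore real and semisimple.

Completeness follows from Keldysh's theorem [18]. It states that a relatively compact perturbation of a self-adjoint operator with resolvent in a Schatten class has a complete system of root vectors. This proves (ii). ∎

The linear bound in (i) has the correct order, since first-order perturbation theory gives the ground-state energy $N-2\sum_ag_a+O(|g|^2)$.

## 6 A model with complex energies

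A single wall with $g_a<-1/4$ makes $\alpha$ imaginary, so necessarily $\gamma\le1/4$. A single repulsive wall never produces complex energies, but two of them can.

**Theorem 2.** *Let $N=2$ and $\mathcal A=\{a,b\}$, with $a\cdot b=\cos\theta<0$. If $g_a=3/4$ and $g_b>0$ is sufficiently small, then $H$ has non-real eigenvalues near $E=5$.*

*Proof.* Take $a$ along the first axis. At $g_b=0$ the variables separate, and the first factor is the singular oscillator $h_\alpha$ with $\alpha=1$.

By Lemma 1, all eigenvalues of $h_\alpha$ are among the numbers $4n+2\pm2\alpha$. Continuation from $\alpha=1/2$ shows that these numbers are simple eigenvalues for $1/2\le\alpha<1$. At $\alpha=1$ the levels $0$ and $4$ therefore have algebraic multiplicities $1$ and $2$.

The root vectors of both factors are complete. Hence the two-dimensional level $5=4+1=0+5$ has algebraic multiplicity three. It consists of one block of size one and the Jordan chain

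$$\Phi=z_1^{3/2}e^{-z^2/2},\qquad\Phi'=\big(\tfrac12z_1^{3/2}\log z_1-\tfrac14z_1^{-1/2}\big)e^{-z^2/2},\qquad(H-5)\Phi'=\Phi .$$

The operator $H$ is symmetric for the bilinear form $(u,v)=\int uv\,dx$. Its nilpotent part at this level is therefore $\mathcal N=\Phi\,(\Phi,\cdot)/(\Phi,\Phi')$.

Put $V=(b\cdot z)^{-2}$. Gaussian integration gives

$$(\Phi,\Phi')=-\tfrac i4\pi^{3/2},\qquad(\Phi,V\Phi)=-\tfrac{3i}2\pi^{3/2}\cos\theta\sin^2\theta .$$

In the first integral only the jump $i\pi$ of the logarithm contributes. In the second, integration across $b$ leaves only the term $\frac32\sqrt\pi\cos\theta\sin^2\theta\int e^{-w^2}dw/(w+i0)$.

Let $E_1,E_2,E_3$ be the perturbed eigenvalues. The sum $\sum_j(E_j-5)^2$ is analytic in $g_b$, and its first-order term is given by

$$\sum_j(E_j-5)^2=2g_b\,\mathrm{Tr}(\mathcal NV)+O(g_b^2)=12\,g_b\cos\theta\sin^2\theta+O(g_b^2).$$

This is negative for small $g_b>0$, so the $E_j$ cannot all be real. ∎

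For three particles of equal mass and $c_1>c_2>c_3$, the walls $z_1=z_2$ and $z_2=z_3$ have $\cos\theta=-1/2$. The centre of mass separates, and isolated non-real eigenvalues survive a small bounded perturbation. Thus the $\mathcal{PT}$ symmetric Hamiltonian

$$-\Delta+z^2+\frac{3/2}{(z_1-z_2)^2}+\frac{g'}{(z_2-z_3)^2}+\frac{g''}{(z_1-z_3)^2}$$

has complex energies when $g'>0$ is small and $g''>0$ is sufficiently small, depending on $g'$.

## 7 Conclusions and outlook

The reality of the spectrum of the shifted singular oscillator does not depend on exact solvability. At weak coupling it holds for every arrangement of walls and at all energies at once. The form $\sum_n(-1)^n[\Pi_n\varphi,\Pi_n\psi]$ is then a positive scalar product on the span of the eigenfunctions, and $H$ is symmetric for it. This product need not be equivalent to the original one, as the case $g=0$ shows [10].

We have not computed the optimal threshold $\gamma$, and we give no closed formulas for the energies. Theorem 2 shows that repulsion cannot replace weakness of the couplings. The boundary of the domain of real spectra remains to be determined, even for three particles.
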